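\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Question}{Question}
\newtheorem*{Question*}{Question}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}

\begin{document}
\pagestyle{plain}

\title{Hilbert functions of unions of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The main result}
Let $Z$ be a finite subset of the complex projective plane, with ideal $I_Z$ in the homogeneous coordinate ring $R$. Its Hilbert function is $H_Z(t)=\dim(R/I_Z)_t$. Put $h_Z(t)=H_Z(t)-H_Z(t-1)$. If $r$ is the least degree of a curve containing $Z$, then $h_Z(t)=t+1$ for $0\le t<r$, and $h_Z$ weakly decreases from $t=r-1$ on. Hence the numbers
\[\lambda_i=\#\{t: h_Z(t)\ge i\}\]
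form a strict partition $\lambda=(\lambda_1>\cdots>\lambda_r>0)$ of $|Z|$, of length $\ell(\lambda)=r$. Call it the {\bf shape} of $Z$, and set $\lambda_i=0$ for $i>r$. The shape determines the Hilbert function:
\begin{equation}\label{eqn:shape}
\sum_t h_Z(t)q^t=\sum_{i=1}^r q^{i-1}(1+q+\cdots+q^{\lambda_i-1}).
\end{equation}
Every strict partition is a shape (see, e.g., \cite{GMR}), so the Hilbert functions of a single set are completely understood.

A triple $(\mu,\nu,\lambda)$ is {\bf realizable} if there are disjoint finite sets $X,Y\subset\PP^2$ of shapes $\mu$ and $\nu$ whose union has shape $\lambda$. This paper concerns the following question, studied by O.~Greco, M.~Mateev and C.~S\"oger \cite{GMS}:

\begin{Question*}
Given $\mu$ and $\nu$, for which $\lambda$ is $(\mu,\nu,\lambda)$ realizable?
\end{Question*}

They gave bounds on the Hilbert function of the union and constructed the minimal one. We answer the question exactly for almost all $\mu,\nu$ of any given lengths. We also prove two constraints that hold for every realizable triple, and show that no efficient general criterion exists unless ${\rm P}={\rm NP}$.

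Some terminology is needed. The {\bf gaps} of $\lambda$ are the differences $\lambda_i-\lambda_{i+1}$ for $1\le i<\ell(\lambda)$. A {\bf colored graph} is a finite graph with each edge colored red or blue. A vertex may carry any number of loops, but two distinct vertices are joined by at most one edge. Given an ordering of the vertices and a set of edges, charge each of these edges to its earliest endpoint. The resulting list of counts, one for each vertex in order, is the {\bf tally}. Call $(\mu,\nu,\lambda)$ {\bf graphic} if some colored graph has three orderings such that, up to trailing zeros,
\begin{itemize}
\item the red edges have tally $\mu$ in the first (the red ordering);
\item the blue edges have tally $\nu$ in the second (the blue ordering); and
\item the set of all edges has tally $\lambda$ in the third.
\end{itemize}
Finally, $c_{\mu,\nu}^{\lambda}$ denotes the Littlewood--Richardson coefficient, the multiplicity of the Schur function $s_\lambda$ in $s_\mu s_\nu$.

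\begin{Theorem}\label{thm:main}
Let $\mu,\nu,\lambda$ be nonempty strict partitions with $|\lambda|=|\mu|+|\nu|$. Put $r=\ell(\lambda)$ and $s=\ell(\mu)+\ell(\nu)$.
\begin{itemize}
\item[(A)] If $(\mu,\nu,\lambda)$ is realizable, then $c_{\mu,\nu}^{\lambda}>0$.
\item[(B)] If $(\mu,\nu,\lambda)$ is realizable, then there are permutations $\sigma,\tau\in S_r$ with
\[|\lambda_i-\mu_{\sigma(i)}-\nu_{\tau(i)}|\le 12r\qquad(1\le i\le r).\]
\item[(C)] Every graphic triple is realizable. The converse holds in each of these cases:
\begin{itemize}
\item[(I)] all gaps of $\mu$, $\nu$ and $\lambda$ are at least $3$;
\item[(II)] all gaps and all parts of $\mu$ and $\nu$ are at least $2s$, and $\lambda$ is arbitrary;
\item[(III)] $\ell(\mu)=\ell(\nu)=r$, all gaps of $\mu$, $\nu$ and $\lambda$ are at most $2$, and $\mu_r,\nu_r\ge r-1$.
\end{itemize}
In case {\rm (III)} the triple is always graphic.
\item[(D)] Deciding realizability is {\rm NP}-hard, even when the parts are written in unary. With this encoding it is {\rm NP}-complete in each of the cases {\rm (I)} and {\rm (II)}.
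\end{itemize}
\end{Theorem}

Case (II) restricts only the given data. Fix $\ell(\mu)$ and $\ell(\nu)$, and consider the pairs $(\mu,\nu)$ with parts at most $N$. The proportion satisfying (II) tends to $1$ as $N\to\infty$. We do not obtain an exact description of the realizable triples outside (I)--(III).

Part (D) limits what such a description could look like. Unless ${\rm NP}={\rm coNP}$, the realizable triples are not cut out by any family of conditions whose violation can be certified in polynomial time. In particular there is no criterion in the style of Macaulay's inequalities or Horn's.

\begin{Example}
Color the edges $12,23,34$ of the complete graph on four vertices red, and the edges $13,14,24$ blue. The red tally in the ordering $2,3,1,4$ is $(2,1)$, as is the blue tally in the ordering $1,4,2,3$. The full tally is $(3,2,1)$. Geometrically, the six intersection points of four general lines have been split into two non-collinear triples.
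\end{Example}

\begin{Example}
Seven points on a smooth conic have shape $(4,3)$. Take $\mu=\nu=(4,3)$ and $\lambda=(8,3,2,1)$. Then $\lambda$ contains $\mu$ and $\nu$, and lies between $\mu\cup\nu$ and $\mu+\nu$ in dominance order. However, the Horn inequality $\lambda_1+\lambda_4\le\mu_1+\mu_3+\nu_1+\nu_3$ fails. So the triple is not realizable, by (A).

The converse of (A) is false. If $\mu=\nu=(20,10)$, then $c_{\mu,\nu}^{\lambda}>0$ for all ten strict partitions $\lambda=(40-j,20+j)$ with $0\le j\le 9$. This pair is in case (II), and only $(40,20)$ and $(31,29)$ give graphic triples.
\end{Example}

\subsection{Extensions}
Hilbert functions of unions arise, through general plane sections, when one bounds the number of intersection points of two space curves; see \cite{HM}. Theorem~\ref{thm:main} applies to such sections.

Part (A) extends by induction to any number of pairwise disjoint sets. If their shapes are $\mu^{(1)},\ldots,\mu^{(m)}$ and their union has shape $\lambda$, then $s_\lambda$ occurs in $s_{\mu^{(1)}}\cdots s_{\mu^{(m)}}$. Also, a realizable triple has $r\le s$. So by (B), the number of possible Hilbert functions of $X\cup Y$ is bounded in terms of $s$ alone, however large $\mu$ and $\nu$ are.

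Together, (A) and (C) give a statement with no geometry in it: $c_{\mu,\nu}^{\lambda}>0$ for every graphic triple. If the graph has only loops, then $\lambda$ is a sum of rearrangements of $\mu$ and $\nu$. This case belongs to the Parthasarathy--Ranga Rao--Varadarajan conjecture, proved by S.~Kumar \cite{Kumar} and O.~Mathieu \cite{Mathieu}. Other edges shift $\lambda$ by roots; compare the generalizations in \cite{MPR}.

Cases (I) and (III) are opposite extremes for the sizes of the gaps. This suggests:

\begin{Question}
Is every realizable triple graphic?
\end{Question}

A positive answer would make the unrestricted decision problem NP-complete.

\section{Curves and graphs}

This section collects the tools for the proof: three lemmas about points on curves, a way to adjust tallies, and Horn's inequalities.

\subsection{Removing a curve}
The first lemma is a standard bound.

\begin{Lemma}\label{lemma:bound}
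If $W$ has shape $\kappa$, then a curve of degree $k$ contains at most $\kappa_1+\cdots+\kappa_k$ points of $W$.
\end{Lemma}

\begin{proof}
Let $F$ be the equation of the curve, let $B=R/(I_W+(F))$, and let $L$ be a general linear form. For large $t$, the number of points of $W$ on the curve is at most $\dim B_t$, and $\dim B_t\le\dim B/LB$. Now $B/LB$ is a quotient of $R/(I_W+(L))$, whose Hilbert function is $h_W$. It is also a quotient of $R/(F,L)$, whose Hilbert function is at most $k$. Therefore
\[\dim B/LB\le\sum_t\min(h_W(t),k)=\kappa_1+\cdots+\kappa_k.\qedhere\]
\end{proof}

We use the following theorem of E.~Davis \cite{Davis}; see also \cite{BGM}. Suppose that $h_W(t-1)=h_W(t)=k>0$ and $t-1\ge k$. Then the forms in $(I_W)_t$ have a greatest common divisor of degree $k$, and the subset $W'$ of $W$ on which this divisor vanishes has $h_{W'}=\min(h_W,k)$. In terms of shapes this reads:

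\begin{Lemma}\label{lemma:davis}
Let $W$ have shape $\kappa$, and suppose $\kappa_k-\kappa_{k+1}\ge3$. Let $F_k$ be the greatest common divisor of the forms of degree $\kappa_k+k-2$ in $I_W$. Then:
\begin{itemize}
\item[(a)] $F_k$ has degree $k$ and vanishes at exactly $\kappa_1+\cdots+\kappa_k$ points of $W$;
\item[(b)] $F_k$ divides every form in $I_W$ of degree at most $\kappa_k+k-2$;
\item[(c)] $F_k$ divides $F_{k'}$ whenever $k<k'$ and both are defined.
\end{itemize}
If moreover $k<\ell(\kappa)$, then $F_k$ divides every form of degree $\ell(\kappa)$ in $I_W$.
\end{Lemma}

\begin{proof}
Put $t=\kappa_k+k-2$. By (\ref{eqn:shape}) we have $h_W(t-1)=h_W(t)=k$, and $t-1\ge k$ since $\kappa_k\ge3$. So (a) is Davis's theorem. For (b), raise the degree of the given form to $t$ by multiplying by a power of a general linear form. Part (c) follows from (b), because $\kappa_{k'}+k'\le\kappa_k+k$. The last claim also follows from (b), since $t\ge\kappa_{k+1}+k+1>\ell(\kappa)$.
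\end{proof}

\subsection{Coverings by lines}
A {\bf $\kappa$-covering} of $W$ is a list of lines $L_1,\ldots,L_{\ell(\kappa)}$ covering $W$, such that exactly $\kappa_i$ points of $W$ lie on $L_i$ and on no earlier line. Part (a) below is the classical computation for $k$-configurations; see \cite{GMR,CHT}.

\begin{Lemma}\label{lemma:lines}
Let $\kappa$ be a strict partition.
\begin{itemize}
\item[(a)] A set with a $\kappa$-covering has shape $\kappa$.
\item[(b)] If all gaps of $\kappa$ are at least $3$, then every set of shape $\kappa$ has a $\kappa$-covering.
\end{itemize}
\end{Lemma}

\begin{proof}
For (a), write $L_1$ also for the equation of the first line, and put $W''=W\setminus L_1$. By induction $W''$ has shape $(\kappa_2,\kappa_3,\ldots)$. It therefore imposes independent conditions on forms of degree $\kappa_1-1$. Let $g$ be a form of degree $\kappa_1$ that cuts out $W\cap L_1$ on $L_1$. After subtracting a multiple of $L_1$, we may assume that $g$ vanishes on $W''$ as well. Thus $I_W+(L_1)=(L_1,g)$, and there is an exact sequence
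\[0\to(R/I_{W''})(-1)\to R/I_W\to R/(L_1,g)\to0.\]
So $h_W(t)-h_{W''}(t-1)$ is $1$ for $0\le t<\kappa_1$ and is $0$ otherwise. Now compare with (\ref{eqn:shape}).

For (b), put $m=\ell(\kappa)$. Let $F_0=1$ and let $F_m$ be a nonzero form of degree $m$ in $I_W$. Lemma~\ref{lemma:davis} supplies $F_1,\ldots,F_{m-1}$, and each $F_{k-1}$ divides $F_k$. The linear forms $F_k/F_{k-1}$ define a $\kappa$-covering.
\end{proof}

\subsection{Trading loops for edges}
Let $e_1,\ldots,e_u$ be the standard basis of ${\mathbb Z}^u$. The next lemma is related to Landau's theorem on scores of tournaments. A similar reduction to vertices of a polytope is used in \cite{CKM}.

\begin{Lemma}\label{lemma:roots}
Let $d\in{\mathbb Z}^u$ have partial sums $D_k=d_1+\cdots+d_k$. Suppose that $D_u=0$, and that
\begin{equation}\label{eqn:polytope}
D_k\ge0\quad\mbox{and}\quad d_k-d_{k+1}\le2\qquad(1\le k<u).
\end{equation}
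Then $d=\sum_{(i,j)\in E}(e_i-e_j)$ for some set $E$ of pairs $i<j$.
\end{Lemma}

\begin{proof}
Let $P$ be the set of real solutions, inside the $(u-1)$-dimensional space $D_u=0$. On $P$ the sequence $D_k-k(u-k)$ is convex and vanishes at $k=0$ and $k=u$. Hence $0\le D_k\le k(u-k)$, and $P$ is a polytope.

If $D_k=0$ then $d_k\le0\le d_{k+1}$. So for each $k$, at most one of the two inequalities (\ref{eqn:polytope}) is tight. A vertex needs $u-1$ tight inequalities, so it has exactly one for each $k$. Thus a vertex splits $\{1,\ldots,u\}$ into intervals, on each of which $d$ has sum $0$ and decreases in steps of $2$. Such a vector is the sum of $e_i-e_j$ over all pairs $i<j$ lying in a common interval.

By convexity, every $d\in P$ equals $\sum_{i<j}x_{ij}(e_i-e_j)$ with $0\le x_{ij}\le1$. The incidence matrix of a directed graph is totally unimodular. So if $d$ is integral, the $x_{ij}$ can be chosen in $\{0,1\}$.
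\end{proof}

\begin{Proposition}\label{prop:trade}
Consider a colored graph with its three orderings. Let $v_1,\ldots,v_u$ be pairwise nonadjacent vertices that are consecutive in the third ordering, where their entries in the full tally are $a_1\ge\cdots\ge a_u$. Assume that for all $i\ne j$ there is a color such that
\begin{itemize}
\item $v_j$ precedes $v_i$ in the ordering of that color, and
\item $v_j$ carries at least $u-1$ loops of that color.
\end{itemize}
Let $\kappa$ be a partition of $a_1+\cdots+a_u$ with $u$ parts and gaps at most $2$, which dominates $(a_1,\ldots,a_u)$. Then some loops at these vertices can be replaced by edges among them, so that $a_1,\ldots,a_u$ become $\kappa_1,\ldots,\kappa_u$ and no other entry of the three tallies changes.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lemma:roots} to $d=\kappa-a$. For each $(i,j)\in E$, take the color given by the hypothesis, and replace a loop of that color at $v_j$ by an edge $v_iv_j$ of the same color. At most $u-1$ loops at $v_j$ are used. In the tally of its own color, the new edge is still charged to $v_j$. In the full tally it is charged to $v_i$.
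\end{proof}

\subsection{Horn's inequalities}
For a set $K=\{k_1<\cdots<k_d\}$ of positive integers, write
\[\lambda_K=\sum_{k\in K}\lambda_k,\qquad \pi(K)=(k_d-d,\ldots,k_2-2,k_1-1).\]
We need one direction of the theorem of A.~Klyachko \cite{Klyachko} and A.~Knutson--T.~Tao \cite{KT}; see the survey \cite{Fulton}. Suppose that $|\lambda|=|\mu|+|\nu|$, and that
\begin{equation}\label{eqn:horn}
\lambda_K\le\mu_I+\nu_J
\end{equation}
for all sets $I,J,K$ of the same finite size with $c_{\pi(I),\pi(J)}^{\pi(K)}>0$. Then $c_{\mu,\nu}^{\lambda}>0$.

\section{Proof of the main result}

Whenever a triple is assumed realizable, $X$, $Y$ and $Z=X\cup Y$ denote sets realizing it.

\subsection{Proof of (A)}
We derive (\ref{eqn:horn}) from exterior powers of the three ideals. The derivation uses the classical identification of $\bigwedge^d\C[x]$ with the symmetric polynomials in $d$ variables.

Choose a line at infinity that misses $Z$, and general affine coordinates $x,y$ on its complement. Then the points of $Z$ have distinct $y$-coordinates. For $W\in\{X,Y,Z\}$, of shape $\kappa$, let ${\mathfrak a}_W\subset\C[x,y]$ be the affine ideal. Order the bidegrees $(a,b)$ of monomials $x^ay^b$ first by $a+b$ and then by $a$.

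The top-degree forms of the elements of ${\mathfrak a}_W$ span a homogeneous ideal whose quotient has Hilbert function $h_W$. In characteristic zero its generic initial ideal is strongly stable \cite[\S15.9]{Eisenbud}. In two variables this means that the standard monomials of degree $t$ are the $x^{i-1}y^{t-i+1}$ with $1\le i\le h_W(t)$. Consequently
\[{\rm in}({\mathfrak a}_W)=\bigoplus_{i\ge1}x^{i-1}y^{\kappa_i}\C[y].\]
For each $i\ge1$ pick $f_i\in{\mathfrak a}_W$ with leading term $x^{i-1}y^{\kappa_i}$. By the division algorithm, the $f_i$ span ${\mathfrak a}_W$ over $\C[y]$.

Fix $d\ge1$ and let $\Lambda=\C[x_1,\ldots,x_d]^{S_d}[y]$. For $g_1,\ldots,g_d\in\C[x,y]$ put
\[[g_1,\ldots,g_d]=\frac{\det\big(g_j(x_i,y)\big)}{\det\big(x_i^{\,j-1}\big)}\in\Lambda.\]
This bracket is alternating and $\C[y]$-multilinear. Let $S(W)$ be the span of all brackets with entries in ${\mathfrak a}_W$. We establish three properties.

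First, $S(W)$ is an ideal of $\Lambda$. It is clearly stable under multiplication by $y$, the power sums generate the symmetric polynomials, and
\[(x_1^m+\cdots+x_d^m)\,[g_1,\ldots,g_d]=\sum_j[g_1,\ldots,x^mg_j,\ldots,g_d].\]

Second,
\begin{equation}\label{eqn:product}
S(X)\,S(Y)\subseteq S(X)\cap S(Y)\subseteq S(Z).
\end{equation}
To see the last inclusion, let $q_X$ and $q_Y$ be the monic polynomials in $y$ whose roots are the $y$-coordinates of $X$ and of $Y$. Since $q_Y{\mathfrak a}_X\subseteq{\mathfrak a}_Z$, we have $q_Y^dS(X)\subseteq S(Z)$. Likewise $q_X^dS(Y)\subseteq S(Z)$. As $q_X^d$ and $q_Y^d$ are coprime, the inclusion follows.

Third, we control initial forms. The ring $\Lambda$ is bigraded by total degree in the $x_i$ and degree in $y$. The initial form of a nonzero element is its component of largest bidegree in the order above. For $K=\{k_1<\cdots<k_d\}$ set $F_K^W=[f_{k_1},\ldots,f_{k_d}]$. By the bialternant formula, its initial form is
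\[y^{\kappa_K}s_{\pi(K)}(x_1,\ldots,x_d).\]
The elements $y^jF_K^W$ with $j\ge0$ span $S(W)$, and their initial forms are linearly independent. Hence the initial form of any nonzero element of $S(W)$ is a linear combination of terms $y^bs_{\pi(K)}$ with $b\ge\kappa_K$.

Now let $I$ and $J$ have size $d$. By (\ref{eqn:product}), $F_I^XF_J^Y\in S(Z)$. The initial form of this product is
\[y^{\mu_I+\nu_J}s_{\pi(I)}s_{\pi(J)}=\sum_{|K|=d}c_{\pi(I),\pi(J)}^{\pi(K)}\,y^{\mu_I+\nu_J}s_{\pi(K)}.\]
The third property, applied to $Z$, gives $\mu_I+\nu_J\ge\lambda_K$ for every $K$ that occurs. These are the inequalities (\ref{eqn:horn}), so $c_{\mu,\nu}^{\lambda}>0$.

\subsection{Proof of (B)}
Let $F\in I_Z$ be a nonzero form of degree $r$. It is squarefree, since $r$ is minimal. Its curve contains $X$ and $Y$, so $\ell(\mu),\ell(\nu)\le r$. Assign each point of $Z$ to one irreducible component of this curve that contains it. For $W\in\{X,Y,Z\}$ and a component $C$, let $\delta_W(C)$ be the number of points of $W$ assigned to $C$, divided by $\deg C$. Then $\delta_Z=\delta_X+\delta_Y$.

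List each component $C$ a total of $\deg C$ times, so that the list has length $r$. It suffices to prove the following for each $W$, of shape $\kappa$: the numbers $\kappa_1,\ldots,\kappa_r$ can be matched with the list so that $|\kappa_i-\delta_W(C)|\le4r$ for each matched pair.

Cut the sequence $\kappa_1,\ldots,\kappa_r$ after each position $k<r$ with $\kappa_k-\kappa_{k+1}\ge3$ and $\kappa_k>r$. Within one of the resulting runs, consecutive terms differ by at most $2$ until a term is at most $r$. So any two terms of a run differ by at most $3r$.

At a cut we have $\kappa_k+k-2\ge r$, so the form $F_k$ of Lemma~\ref{lemma:davis} divides $F$. Put $F_0=1$ and $F_r=F$. Match a run $\kappa_{a+1},\ldots,\kappa_b$ in any way with the components of $F_b/F_a$.

Let $C$ be one of these components, of degree $e$. Apply Lemma~\ref{lemma:bound} to the union of $C$ and the curve $F_a=0$. It shows that at most $e\kappa_{a+1}$ points of $W$ lie on $C$ and off $F_a=0$. Apply it also to the curve $F_b=0$ with the component $C$ removed. It shows that at least $e\kappa_b$ points of $W$ lie on $C$. By B\'ezout's theorem, at most $er$ points of $C$ lie on another component of $F=0$. Therefore
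\[\kappa_b-r\le\delta_W(C)\le\kappa_{a+1}+r.\]
So $\delta_W(C)$ is within $4r$ of every term of the run, as required.

\subsection{Graphic triples are realizable}
Given a colored graph, choose a line for each vertex, all distinct and with no three concurrent. Represent an edge between distinct vertices by the intersection of their lines. Represent the loops at a vertex by distinct points of its line that lie on no other chosen line. Different edges give different points.

Let $X$ and $Y$ be the sets of red and blue points. The three orderings give a $\mu$-covering of $X$, a $\nu$-covering of $Y$ and a $\lambda$-covering of $X\cup Y$. Now apply Lemma~\ref{lemma:lines}(a).

\subsection{Proof of the converse in case (I)}\label{sec:caseI}
By Lemma~\ref{lemma:lines}(b), choose a $\mu$-covering of $X$, a $\nu$-covering of $Y$ and a $\lambda$-covering of $Z$. For $z\in X$, let $o(z)$ be the first line of the $\mu$-covering through $z$. For $z\in Y$, define $o(z)$ in the same way from the $\nu$-covering. For every $z\in Z$, let $w(z)$ be the first line of the $\lambda$-covering through $z$.

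Take the lines that occur in these coverings as vertices. For each $z$, join $o(z)$ to $w(z)$ by an edge, red if $z\in X$ and blue if $z\in Y$. This edge is a loop when $o(z)=w(z)$. Two distinct lines share only one point, so the result is a colored graph.

For the red ordering, list the $\mu$-covering first and the remaining vertices afterwards. Both endpoints of the edge of $z\in X$ pass through $z$, so the earlier one is $o(z)$. Hence the red tally is $\mu$. The other two coverings give tallies $\nu$ and $\lambda$ in the same way.

\subsection{Proof of the converse in case (II)}
Since $2s\ge4$, there are again a $\mu$-covering of $X$ and a $\nu$-covering of $Y$. Define $o(z)$ as before, and let ${\mathcal L}$ be the set of lines in these two coverings. For $L\in{\mathcal L}$ put
\[m(L)=\#\{z\in X:o(z)=L\},\qquad n(L)=\#\{z\in Y:o(z)=L\}.\]
The nonzero values of $m$ are the parts of $\mu$, and those of $n$ are the parts of $\nu$. This time $Z$ need not have a $\lambda$-covering. We first build a graph whose full tally is correct block by block, and then adjust it.

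We have $|{\mathcal L}|\le s$, and each line of ${\mathcal L}$ contains at least $2s$ points of $Z$. So a curve of degree at most $|{\mathcal L}|$ through $Z$ contains every one of these lines. Hence $r=|{\mathcal L}|$.

Cut $\lambda$ into runs at its gaps of size at least $3$. By Lemma~\ref{lemma:davis}, the forms $F_k$ at the cuts form a chain of divisors of the product of the lines. They split ${\mathcal L}$ into blocks $T_1,T_2,\ldots$, one for each run. The size of $T_p$ is the length of the $p$th run. The lines of $T_1\cup\cdots\cup T_p$ cover exactly as many points of $Z$ as the sum of the first $p$ runs.

For $z\in Z$, consider the first block that has a line through $z$. If $o(z)$ belongs to it, set $w(z)=o(z)$. Otherwise let $w(z)$ be any line of that block through $z$. Join $o(z)$ to $w(z)$ as in Section~\ref{sec:caseI}, with the same red and blue orderings. The red and blue tallies are again $\mu$ and $\nu$.

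Every edge that is not a loop joins two different blocks, with $w(z)$ in the earlier one. So in any ordering that lists $T_1,T_2,\ldots$ in turn, the full tally at $L$ is
\[a(L)=\#\{z:w(z)=L\}.\]
Order each block so that $a$ weakly decreases.

Fix a block $T$ with $u$ lines, and let $\kappa=(\kappa_1,\ldots,\kappa_u)$ be its run. The gaps of $\kappa$ are at most $2$. We verify the other hypotheses of Proposition~\ref{prop:trade}.

For $S\subseteq T$, apply Lemma~\ref{lemma:bound} to the union of $S$ and all earlier blocks. This gives
\[\sum_{L\in S}a(L)\le\kappa_1+\cdots+\kappa_{|S|},\]
with equality for $S=T$. Thus $\kappa$ dominates the values of $a$ on $T$. In particular these values lie between $\kappa_u$ and $\kappa_1\le\kappa_u+2(u-1)$.

A line $L\in T$ is an endpoint of at most $r-u$ edges that are not loops. Hence $|a(L)-m(L)-n(L)|\le r-u$. For distinct $L,L'\in T$ we get
\[\big|\big(m(L)-m(L')\big)+\big(n(L)-n(L')\big)\big|\le2(u-1)+2(r-u)<2s.\]
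By (II), each of the two differences is zero or has absolute value at least $2s$. They are not both zero, because $m(L)+n(L)>0$ and $\mu,\nu$ are strict. So both are nonzero, and they have opposite signs.

Suppose that $m(L)>m(L')$; the case $n(L)>n(L')$ is symmetric. Then $L$ precedes $L'$ in the red ordering, and $L$ carries at least $2s-(r-u)\ge u$ red loops.

Proposition~\ref{prop:trade} therefore applies to $T$. It changes only loops and edges inside $T$, so we may apply it to every block in turn. The full tally becomes $\lambda$, and the triple is graphic.

\subsection{Proof in case (III)}
Start with vertices $1,\ldots,r$, where vertex $i$ carries $\mu_i$ red loops and $\nu_{r+1-i}$ blue loops. Take $1,\ldots,r$ as the red ordering and its reverse as the blue ordering. Every vertex has at least $r-1$ loops of each color, and precedes any other vertex in one of these two orderings.

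The gaps of $\mu$ and $\nu$ are $1$ or $2$, so consecutive totals $\mu_i+\nu_{r+1-i}$ differ by at most $1$. The same then holds for their decreasing rearrangement $a_1\ge\cdots\ge a_r$, which we use as the third ordering. Since $\lambda$ is strict, $\lambda-a$ is weakly decreasing. Its sum is zero, so its partial sums are nonnegative. Thus $\lambda$ dominates $a$, and Proposition~\ref{prop:trade} shows that the triple is graphic. This completes (C).

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
It remains to prove (D). An instance of \emph{numerical matching with target sums} consists of positive integers $a_i,b_i,c_i$ for $1\le i\le n$, with $\sum(a_i+b_i)=\sum c_i$. It asks for permutations $\sigma,\tau$ such that $a_{\sigma(i)}+b_{\tau(i)}=c_i$ for all $i$. H.~Hulett, T.~Will and G.~Woeginger \cite{HWW} proved that this problem is strongly NP-complete even when the $3n$ integers are distinct.

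Given such an instance, put $M=12n+1$. Let $\mu$, $\nu$ and $\lambda$ be the strict partitions with parts $Ma_i$, $Mb_i$ and $Mc_i$. Their unary size is polynomial in that of the instance, and the triple satisfies both (I) and (II).

If a matching exists, then a colored graph consisting only of loops shows that the triple is graphic, hence realizable. Conversely, suppose that the triple is realizable. By (B), after permuting, each $\lambda_i-\mu_{\sigma(i)}-\nu_{\tau(i)}$ is a multiple of $M$ of absolute value at most $12n$. So each is zero, and a matching exists. This proves NP-hardness.

In cases (I) and (II), part (C) shows that a realizable triple is certified by a colored graph with three orderings. The graph has $|\lambda|$ edges, and we may discard its isolated vertices. So in these cases the problem lies in NP.
\qed

\end{document}
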